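\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\rd{\bR^d}
\def\rdd{\bR^{2d}}
\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}
\def\la{\langle}
\def\ra{\rangle}
\def\Sp{\mathrm{Sp}(d,\bR)}
\def\SR{\mathrm{U}(2d,\bR)}
\def\diag{\mathrm{diag}}

\begin{document}

\title[A short proof of Gabor matrix estimates]{A short proof of the dispersion, spreading and sparsity estimates for metaplectic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cordero, Nicola and Trapasso proved a bound for the Gabor matrix of a metaplectic operator which is uniform over the symplectic group and accounts for dispersion, spreading and sparsity at the same time. The existing proofs go through the Wigner distribution and an anisotropic convolution inequality. We show that neither is needed: after one change of variables, the rescaled Gabor matrix is the modulus of a function that stays in a bounded subset of the Schwartz class. We then recover the estimates for windows in modulation spaces, with the optimal loss of decay in the weighted case, and we compute the large-time profile for the free particle.
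\end{abstract}
\maketitle

\section{Introduction and discussion of the results}

A function $g\in\cS(\rd)$ can be carried to any point $z=(x,\xi)$ of phase space by the time-frequency shift
\[ \pi(z)g(y)=e^{2\pi i y\cdot\xi}g(y-x). \]
The functions $\pi(z)g$ are called \emph{Gabor wave packets}, and the way an operator $A$ moves and deforms them is recorded by its \emph{Gabor matrix} $\la A\pi(z)g,\pi(w)\gamma\ra$, $z,w\in\rdd$. Under the free Schr\"odinger evolution, for instance, a wave packet follows the classical trajectory, becomes wider, and loses amplitude. These three effects are referred to as sparsity, spreading and dispersion.

The free evolution belongs to the family of \emph{metaplectic operators} $\mu(S)$, indexed by the symplectic matrices $S\in\Sp$. For fixed $S$, the rapid decay of the Gabor matrix away from the graph $w=Sz$ is well known, see e.g.\ \cite{cgnr}. To describe the dependence on $S$ one uses an \emph{Euler decomposition}
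\[ S=U^\top DV,\qquad D=\Sigma\oplus\Sigma^{-1},\qquad \Sigma=\diag(\sigma_1,\dots,\sigma_d), \]
where $U,V$ are orthogonal symplectic matrices and $\sigma_1\ge\dots\ge\sigma_d\ge1$. We denote it by $(U,V,\Sigma)$ and set
\[ D'=\Sigma^{-1}\oplus I,\qquad D''=I\oplus\Sigma^{-1}. \]
The purpose of this note is to give a simpler proof of the following result of Cordero, Nicola and Trapasso \cite[Theorem 1.1]{cnt}.

\begin{theorem}\label{main}
Let $g,\gamma\in\cS(\rd)$ and $N>0$. There is a constant $C=C(g,\gamma,N)$ such that
\begin{equation}\label{main est}
|\la\mu(S)\pi(z)g,\pi(w)\gamma\ra|\le C(\det\Sigma)^{-1/2}(1+|D'U(w-Sz)|)^{-N}
\end{equation}
for all $z,w\in\rdd$, all $S\in\Sp$ and all Euler decompositions $(U,V,\Sigma)$ of $S$.
\end{theorem}

Our observation is that there is an identity behind \eqref{main est}. With $g_V=\mu(V)g$ and $\gamma_U=\mu(U)\gamma$, we have
\begin{equation}\label{identity}
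|\la\mu(S)\pi(z)g,\pi(w)\gamma\ra|=(\det\Sigma)^{-1/2}\,|\Phi(D'U(w-Sz))|,
\end{equation}
where
\begin{equation}\label{def Phi}
\Phi(x,\xi)=\int_{\rd}e^{-2\pi i y\cdot\xi}\,g_V(x+\Sigma^{-1}y)\,\overline{\gamma_U(y)}\,dy.
\end{equation}
Dispersion and spreading are thus explicit in \eqref{identity}. The profile $\Phi$ depends on $S$ only through $U$, $V$ and $\Sigma^{-1}$, all of norm at most $1$, and nothing in \eqref{def Phi} degenerates as $\Sigma^{-1}$ becomes singular. Hence $\Phi$ stays in a bounded subset of $\cS(\rdd)$, which gives the theorem.

Let us compare this with the earlier arguments. In \cite{cnt}, Moyal's formula and the covariance of the Wigner distribution under shifts and metaplectic operators turn the square of the left-hand side of \eqref{main est} into an integral over $\rdd$ involving $Wg$ and $W\gamma$. One then uses that $Wg,W\gamma\in\cS(\rdd)$, rescales, and proves a convolution inequality uniform in $\Sigma$ by iterating two one-dimensional estimates. This Wigner reduction had been used by Cauli, Nicola and Tabacco \cite{cauli} for the dispersive bound ($N=0$), and it was adopted by Cordero, Giacchi, Pucci and Trapasso \cite{cgpt} for Gelfand--Shilov windows. The corrigendum \cite[Lemma 2]{corr} contains a much shorter proof of the convolution inequality, written for exponential weights but easily adapted to polynomial ones. Combined with the Wigner reduction, it yields the simplest previous proof of Theorem \ref{main} that we know of.

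Here both the Wigner reduction and the convolution inequality are removed. Of the steps just listed we keep only the textbook reason why $Wg$ is a Schwartz function: it arises from a tensor product by a linear change of variables and a partial Fourier transform (cf.\ \cite[Lemma 3.1.2 and Theorem 11.2.5]{gro}). We apply that reasoning to the Gabor matrix itself, and no integral is left to estimate. The only addition is the elementary Lemma \ref{rot} on symplectic rotations, whose statement already appears in \cite[proof of Theorem 1]{cauli}. We also point out that reducing matrix coefficients to the diagonal subgroup is a standard device in representation theory \cite[Chapter V]{howe}, and that transforms such as \eqref{def Phi} are among the matrix-parametrized Wigner distributions studied in \cite{bcgt}.

The estimates for less regular windows follow from Theorem \ref{main}, again without the technical lemmas of \cite{cnt}. We write $v_s(u)=(1+|u|)^s$; the modulation spaces $M^p$ and $M^\infty_{v_s}$ are recalled in Section \ref{sec mod}.

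\begin{theorem}\label{main mod}
Let $S\in\Sp$ have Euler decomposition $(U,V,\Sigma)$. In each of the cases below there is a function $H$ such that
\begin{equation}\label{H est}
|\la\mu(S)\pi(z)g,\pi(w)\gamma\ra|\le H(D'U(w-Sz)),\qquad z,w\in\rdd,
\end{equation}
and the stated bound holds.
\begin{enumerate}[label=(\roman*)]
\item If $1\le p,q,r\le\infty$, $1/p+1/q=1+1/r$, $g\in M^p(\rd)$ and $\gamma\in M^q(\rd)$, then
\[ \|H\|_{L^r}\le C_d\,(\det\Sigma)^{1/2-1/r}\|g\|_{M^p}\|\gamma\|_{M^q}. \]
\item If $s>d$ and $g,\gamma\in M^\infty_{v_s}(\rd)$, then
\[ \|v_{s-d}H\|_{L^\infty}\le C_{d,s}\,(\det\Sigma)^{-1/2}\|g\|_{M^\infty_{v_s}}\|\gamma\|_{M^\infty_{v_s}}. \]
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem 1.2(i)]{cnt}. Part (ii) improves \cite[Theorem 1.2(ii)]{cnt}, which requires $s>2d$ and has the weight $v_{s-2d}$. The exponent $s-d$ is optimal, see Remark \ref{sharp}. The results of \cite{cnt} on generalized metaplectic operators and on propagation of singularities are derived there from these two theorems, and we do not repeat them.

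Section 2 fixes the notation and lists the standard facts that we use. The two theorems are proved in Section 3. In Section 4 we apply \eqref{identity} to the free particle.

\section{Preliminaries}

\subsection{Notation}\label{sec not}
The inner product $\la f,h\ra$ of $L^2(\rd)$ is conjugate-linear in $h$, and $\cF f(\xi)=\hat f(\xi)=\int e^{-2\pi i y\cdot\xi}f(y)\,dy$. We denote by $\cF_2$ the Fourier transform in the second variable of a function on $\rd\times\rd$. The symbol $\doteq$ means equality up to a constant factor of modulus one. For instance,
\[ \pi(z)^*\pi(w)\doteq\pi(w-z). \]
The constants implied by $\lesssim$ never depend on $S$ or on its Euler decomposition.

A subset of $\cS$ is \emph{bounded} if each Schwartz seminorm is bounded on it. Boundedness is preserved by tensor products, by complex conjugation and by $\cF_2$, since these operations are continuous. It is also preserved by the maps $F\mapsto F\circ L$, uniformly over all matrices with $\|L\|,\|L^{-1}\|\le2$; this follows from the chain rule and the inequality $|u|\le2|Lu|$.

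\subsection{Symplectic matrices}
Let $J(x,\xi)=(\xi,-x)$. The group $\Sp$ consists of the real $2d\times2d$ matrices with $S^\top JS=J$, and its orthogonal elements form the subgroup $\SR$ of \emph{symplectic rotations}. Every $S\in\Sp$ has determinant one and admits an Euler decomposition \cite[Appendix B.2]{serafini}.

\subsection{Metaplectic operators}
We refer to \cite[Chapter 4]{folland} and \cite[Section 9.4]{gro} for the following facts. The operator $\mu(S)$, defined up to sign, is unitary on $L^2(\rd)$ and is an automorphism of $\cS(\rd)$ and of $\cS'(\rd)$. One has $\mu(S_1S_2)\doteq\mu(S_1)\mu(S_2)$, and the defining property of $\mu(S)$ gives
\begin{equation}\label{intertw}
\mu(S)\pi(z)\doteq\pi(Sz)\mu(S).
\end{equation}
In infinitesimal form, the same property reads
\begin{equation}\label{inf}
Z_j\,\mu(S)=\mu(S)\sum_{l=1}^{2d}S_{jl}Z_l\quad\text{on }\cS(\rd),\qquad j=1,\dots,2d,
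\end{equation}
where $Z_j=y_j$ and $Z_{d+j}=(2\pi i)^{-1}\partial_{y_j}$, $1\le j\le d$, are the position and momentum operators. Finally, $\mu(J)\doteq\cF$, and the diagonal matrix $D=\Sigma\oplus\Sigma^{-1}$ acts as a dilation:
\begin{equation}\label{dil}
\mu(D)f(t)\doteq(\det\Sigma)^{-1/2}f(\Sigma^{-1}t).
\end{equation}

\subsection{Modulation spaces}\label{sec mod}
This subsection is needed only for Theorem \ref{main mod}; see \cite[Chapters 11 and 12]{gro} for details. Let $\phi(y)=2^{d/4}e^{-\pi|y|^2}$ and $V_\phi f(u)=\la f,\pi(u)\phi\ra$, so that $|V_\phi(\pi(z)f)|=|V_\phi f(\cdot-z)|$. The spaces $M^p(\rd)$ and $M^\infty_{v_s}(\rd)$ consist of the $f\in\cS'(\rd)$ for which, respectively,
\[ \|f\|_{M^p}=\|V_\phi f\|_{L^p}<\infty,\qquad \|f\|_{M^\infty_{v_s}}=\|v_sV_\phi f\|_{L^\infty}<\infty. \]
They satisfy $M^p\subset M^q$ for $p\le q$, and $M^\infty_{v_s}\subset M^2=L^2$ for $s>d$. The formula
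\begin{equation}\label{parseval}
\la f,h\ra=\int_{\rdd}V_\phi f(u)\overline{V_\phi h(u)}\,du
\end{equation}
holds for $f\in\cS'$ and $h\in\cS$, and it defines the pairing of $M^p$ with $M^q$ whenever $1/p+1/q\ge1$.

\subsection{A lemma on symplectic rotations}

\begin{lemma}\label{rot}
For $g\in\cS(\rd)$, the set $\{\mu(U)g:U\in\SR\}$ is bounded in $\cS(\rd)$.
\end{lemma}

\begin{proof}
By Sobolev embedding, the topology of $\cS(\rd)$ is defined by the seminorms
\[ p_k(f)=\max_{j_1,\dots,j_k}\|Z_{j_1}\cdots Z_{j_k}f\|_{L^2},\qquad k\ge0. \]
Since $\mu(U)$ is unitary and $|U_{jl}|\le1$, applying \eqref{inf} $k$ times gives $p_k(\mu(U)g)\le(2d)^kp_k(g)$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Put $(x,\xi)=D'U(w-Sz)$, that is, $U(w-Sz)=(\Sigma x,\xi)$. Using \eqref{intertw}, the factorization $\mu(S)\doteq\mu(U)^{-1}\mu(D)\mu(V)$ and \eqref{dil}, we get
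\begin{align*}
\la\mu(S)\pi(z)g,\pi(w)\gamma\ra
&\doteq\la\mu(S)g,\pi(w-Sz)\gamma\ra\\
&\doteq\la\mu(D)g_V,\pi(\Sigma x,\xi)\gamma_U\ra\\
&\doteq(\det\Sigma)^{-1/2}\int_{\rd}e^{-2\pi i t\cdot\xi}\,g_V(\Sigma^{-1}t)\,\overline{\gamma_U(t-\Sigma x)}\,dt\\
&\doteq(\det\Sigma)^{-1/2}\,\Phi(x,\xi),
\end{align*}
where the last step is the translation $t=y+\Sigma x$. This proves \eqref{identity}. Now \eqref{def Phi} says that
\begin{equation}\label{factor}
\Phi=\cF_2\big[(g_V\otimes\overline{\gamma_U})\circ L\big],\qquad L(x,y)=(x+\Sigma^{-1}y,\,y).
\end{equation}
By Lemma \ref{rot}, $g_V$ and $\gamma_U$ stay in a bounded subset of $\cS(\rd)$ as $(U,V,\Sigma)$ varies. Moreover $\|L\|,\|L^{-1}\|\le2$, because $\|\Sigma^{-1}\|\le1$. Therefore (Section \ref{sec not}) $\Phi$ stays in a bounded subset of $\cS(\rdd)$. In particular $|\Phi(u)|\le C(1+|u|)^{-N}$ with $C=C(g,\gamma,N)$, and \eqref{main est} follows from \eqref{identity}.
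\end{proof}

To pass to general windows we expand them in Schwartz wave packets, as is done in \cite{cnt}.

\begin{proof}[Proof of Theorem \ref{main mod}]
Set $E=D'U$, so that $\det E=(\det\Sigma)^{-1}$ and $ES=D''V$. Let $k(u)=|\la\mu(S)\phi,\pi(u)\phi\ra|$. Theorem \ref{main} gives
\begin{equation}\label{k est}
k(u)\lesssim_N(\det\Sigma)^{-1/2}v_{-N}(Eu),\qquad\text{hence}\qquad\|k\|_{L^1}\lesssim(\det\Sigma)^{1/2}.
\end{equation}
For $f\in\cS'(\rd)$, formula \eqref{parseval} with $h=\mu(S)^{-1}\pi(u)\phi$, together with \eqref{intertw}, yields
\[ |V_\phi(\mu(S)f)(u)|\le\int_{\rdd}|V_\phi f(a)|\,k(u-Sa)\,da. \]
In particular $\mu(S)$ preserves every $M^p$, so the Gabor matrix is well defined in both cases. Taking $f=\pi(z)g$ and pairing with $\pi(w)\gamma$ by means of \eqref{parseval}, we obtain \eqref{H est} with $H$ defined by
\begin{equation}\label{def H}
H(E\zeta)=\iint_{\bR^{4d}}|V_\phi g(a)|\,|V_\phi\gamma(b)|\,k(\zeta+b-Sa)\,da\,db.
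\end{equation}

(i) The right-hand side of \eqref{def H} is the convolution of $k$, $|V_\phi g(S^{-1}\cdot)|$ and $|V_\phi\gamma(-\,\cdot)|$. By Young's inequality,
\[ \|H\|_{L^r}=(\det\Sigma)^{-1/r}\|H\circ E\|_{L^r}\le(\det\Sigma)^{-1/r}\|k\|_{L^1}\|g\|_{M^p}\|\gamma\|_{M^q}, \]
and we conclude by \eqref{k est}.

(ii) We may assume $|V_\phi g|,|V_\phi\gamma|\le v_{-s}$. Insert \eqref{k est} in \eqref{def H}, with $N>s+d$, and rename $Va$, $Ub$ as $a$, $b$. Since $v_{-s}$ is radial,
\[ H(\eta)\lesssim(\det\Sigma)^{-1/2}\iint_{\bR^{4d}}v_{-s}(a)\,v_{-s}(b)\,v_{-N}(\eta-u)\,da\,db, \]
where, writing $a=(a_1,a_2)$ and $b=(b_1,b_2)$ in $\rd\times\rd$,
\[ u=D''a-D'b=(a_1-\Sigma^{-1}b_1,\ \Sigma^{-1}a_2-b_2). \]
We take $(u,a_2,b_1)$ as variables of integration; the Jacobian has modulus one. As $D'$ and $D''$ are contractions, $|u|\le|a|+|b|$ (compare \cite[Lemma 2]{corr}). So $|a|\ge|u|/2$ or $|b|\ge|u|/2$, whence $3|a|\ge|u|+|a_2|$ or $3|b|\ge|u|+|b_1|$. Thus
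\[ v_{-s}(a)v_{-s}(b)\lesssim(1+|u|+|a_2|)^{-s}v_{-s}(b_1)+v_{-s}(a_2)(1+|u|+|b_1|)^{-s}. \]
Since $s>d$, the integral of the right-hand side over $a_2,b_1\in\rd$ is a constant multiple of $v_{d-s}(u)$. Finally, $v_{d-s}(u)\le v_{d-s}(\eta)v_{s-d}(\eta-u)$ and $v_{s-d-N}\in L^1(\rdd)$, so integration in $u$ gives $H(\eta)\lesssim(\det\Sigma)^{-1/2}v_{d-s}(\eta)$.
\end{proof}

\begin{remark}\label{sharp}
Suppose that part (ii) holds with $v_m$ in place of $v_{s-d}$. We claim that $m\le s-d$. Apply \eqref{identity} with $g\in\cS(\rd)$, $\gamma=\phi$, $U=V=I$, $\Sigma=\sigma I$, $z=0$ and $w=(\sigma x,0)$. Letting $\sigma\to\infty$ in \eqref{def Phi}, we find
\[ |g(x)|\lesssim\|g\|_{M^\infty_{v_s}}(1+|x|)^{-m}. \]
For $|x|=\lambda\ge1$ choose $g(y)=\lambda^de^{-\pi\lambda^2|y-x|^2}$. A Gaussian integral gives
\[ |V_\phi g(u_1,u_2)|\le2^{d/4}\exp\Big(-\pi\,\frac{\lambda^2|u_1-x|^2+|u_2|^2}{1+\lambda^2}\Big), \]
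so $\|g\|_{M^\infty_{v_s}}\lesssim\lambda^s$. Hence $\lambda^d\lesssim\lambda^{s-m}$ for all $\lambda\ge1$, as claimed.
\end{remark}

\section{Applications to the free particle propagator}

Being an identity, \eqref{identity} also provides asymptotics. We have $e^{i(t/2\pi)\triangle}\doteq\mu(S_t)$ with $S_t(x,\xi)=(x+2t\xi,\xi)$. For $t\ge0$ let $\sigma=t+\sqrt{1+t^2}$, so that $\sigma-\sigma^{-1}=2t$. As in \cite[Section 4]{cnt}, an Euler decomposition of $S_t$ is given by $\Sigma_t=\sigma I$ and
\[ U_t=\frac1{\sqrt{1+\sigma^2}}\begin{bmatrix}\sigma I&I\\-I&\sigma I\end{bmatrix},\qquad V_t=\frac1{\sqrt{1+\sigma^2}}\begin{bmatrix}I&\sigma I\\-\sigma I&I\end{bmatrix}. \]
Fix $g,\gamma\in\cS(\rd)$ and let $\Phi_t$ be the corresponding profile \eqref{factor}. As $t\to+\infty$ we have $U_t\to I$ and $V_t\to J$, while the shear $L$ tends to the identity. The metaplectic representation is strongly continuous, and each operation in \eqref{factor} preserves $L^2$ norms. Consequently, up to constant factors of modulus one,
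\[ \Phi_t(x,\xi)\longrightarrow\cF_2\big[\hat g\otimes\overline{\gamma}\big](x,\xi)=\hat g(x)\,\overline{\hat\gamma(-\xi)}\qquad\text{in }L^2(\rdd). \]
The family $\{\Phi_t\}$ is bounded, hence relatively compact, in $\cS(\rdd)$, so the convergence holds in $\cS(\rdd)$ as well. Writing $(x,\xi)=D'_tU_t(w-S_tz)$, we conclude that for every $N>0$
\[ (2t)^{d/2}\,|\la e^{i(t/2\pi)\triangle}\pi(z)g,\pi(w)\gamma\ra|=|\hat g(x)|\,|\hat\gamma(-\xi)|+o(1)\,(1+|(x,\xi)|)^{-N} \]
as $t\to+\infty$, uniformly in $z,w\in\rdd$. For non-zero windows, therefore, the factor $(\det\Sigma_t)^{-1/2}$ and the matrix $D'_tU_t$ in Theorem \ref{main} give the true amplitude and the true shape of the evolved wave packet at large times.

\end{document}
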